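\documentclass[12pt]{article}
\usepackage{a4,enumerate,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\size[1]{\left|{#1}\right|}
\newcommand\sm{\setminus}
\newcommand\sub{\subseteq}
\newcommand{\arbf}[1]{\Upsilon_f(#1)}

\title{\textbf{A short proof of the decomposition\\into forests and a matching}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kaiser, Montassier and Raspaud showed that a graph of fractional
  arboricity at most $k+1/(3k+2)$ decomposes into $k$ forests and a
  matching. We derive this from Nash-Williams' theorem by one extremal
  choice, one exchange of edges and a count of degrees. A second
  exchange gives Yang's optimal bound $k+1/(k+2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A forest on $n$ vertices has at most $n-1$ edges.
Nash-Williams~\cite{NW} proved that this is the only obstacle to
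decomposing a graph into a given number of forests:

\begin{theorem}\label{t:nw}
  The edge set of a graph $G$ can be partitioned into $k$ forests if
  and only if $e_G(X)\leq k(\size X-1)$ for every nonempty set
  $X\sub V(G)$.
\end{theorem}
(Graphs are finite and loopless, parallel edges are allowed, and $k$
is always a positive integer. The number of edges of $G$ \emph{inside}
$X$, that is, with both ends in $X$, is denoted by $e_G(X)$.)

The condition says that $\arbf G\leq k$, where
\begin{equation*}
  \arbf G=\max_{X\sub V(G),\ \size X\geq2}\frac{e_G(X)}{\size X-1}
\end{equation*}
is the \emph{fractional arboricity} of Payan~\cite{Pay}. When
$\arbf G$ exceeds $k$ only slightly, one expects $k$ forests to cover
all but a very thin set of edges. The Nine Dragon Tree Conjecture of
Montassier et al.~\cite{MORZ} made this precise: if
$\arbf G\leq k+d/(k+d+1)$, then $G$ decomposes into $k+1$ forests, the
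last of maximum degree at most $d$. For $d=1$, the first result valid
for all $k$ was found by Kaiser, Montassier and Raspaud~\cite{KMR}:

\begin{theorem}\label{t:main}
  If $\arbf G\leq k+\frac1{3k+2}$, then $E(G)$ can be partitioned into
  $k$ forests and a matching.
\end{theorem}

Their proof is topological. It combines a theorem of Aharoni and
Berger~\cite{AB} on matroids and simplicial complexes with a bound on
the connectivity of matching complexes.

Two combinatorial methods have appeared since. Kim et al.~\cite{KKWWZ}
improved the constant to $1/(2k+2)$, as a case of a result for all
$d\leq k+1$. Their method, developed further in~\cite{CKKWZ},
strengthens the statement by giving the vertices capacities, and
maintains a weighted sparsity condition while edges are deleted and
vertex sets are contracted. Yang~\cite{Yan} then settled the case
$d=1$ of the conjecture, and Jiang and Yang~\cite{JY} settled all of
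it. Their method keeps $k$ oriented spanning trees, orders the
components of the remaining graph, and improves the order by
rebuilding the trees along suitable directed paths. Yang's constant is
optimal by examples in~\cite{MORZ}:

\begin{theorem}\label{t:sharp}
  If $\arbf G\leq k+\frac1{k+2}$, then $E(G)$ can be partitioned into
  $k$ forests and a matching.
\end{theorem}

This note gives a short proof of Theorem~\ref{t:main}, with the
constant $1/(2k+2)$, which quotes nothing but Theorem~\ref{t:nw}. It
uses no topology, capacities, contractions or orientations, and it
never handles the individual forests. One further lemma turns it into
a proof of Theorem~\ref{t:sharp}.

The bounds are thus known, and so are several of the ideas. Exploring
the graph from a root under a lexicographically minimal choice is the
scheme of~\cite{JY,Yan}; similar choices occur in the work of
Haxell~\cite{Hax} on hypergraph matchings and of Kaiser~\cite{Kai} on
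tree packing. The count of independent vertices of degree at least
$k+1$ appears in~\cite{KMR}, and the count of children used for
Theorem~\ref{t:sharp} is adapted from~\cite{JY,Yan}. The
simplification comes from exploring a whole tight set at each step.
Any edge in the newly explored part can then be exchanged for the edge
that led there, so no augmenting paths are needed.

Section~\ref{sec:tight} contains two standard facts about tight sets.
Theorem~\ref{t:main} is proved in Section~\ref{sec:proof}, and
Theorem~\ref{t:sharp} in Section~\ref{sec:sharp}.

\section{Tight sets}\label{sec:tight}

Call a graph $H$ \emph{sparse} if $e_H(X)\leq k(\size X-1)$ for every
nonempty $X\sub V(H)$, and call such a set $X$ \emph{tight} if
equality holds. In particular, one-element sets are tight.

\begin{lemma}\label{l:uncross}
  In a sparse graph $H$, the union and the intersection of two
  intersecting tight sets $X$ and $Y$ are tight.
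\end{lemma}
\begin{proof}
  We have
  \begin{align*}
    e_H(X\cup Y)+e_H(X\cap Y)&\geq e_H(X)+e_H(Y)\\
    &=k(\size{X\cup Y}-1)+k(\size{X\cap Y}-1),
  \end{align*}
  so both terms on the left attain their upper bounds.
\end{proof}

Let $H$ be sparse and let $f$ be a new edge on $V(H)$. The graph $H+f$
fails to be sparse exactly when some tight set of $H$ contains both
ends of $f$. In that case, the intersection of all such sets is tight
by Lemma~\ref{l:uncross}. We denote it by $C_H(f)$.

\begin{lemma}\label{l:circuit}
  Suppose that $H$ is sparse and $H+f$ is not, and let $C=C_H(f)$.
  \begin{enumerate}[\quad(i)]
  \item For every edge $g$ of $H$ inside $C$, the graph $H+f-g$ is
    sparse.
  \item Every vertex $u\in C$ that is not an end of $f$ has degree at
    least $k+1$ in the induced subgraph $H[C]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) A set violating sparsity in $H+f$ does so by just one edge, and
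  it contains $C$, so deleting $g$ repairs it. (ii) Otherwise
  $C\sm\{u\}$ would be a smaller tight set containing both ends of
  $f$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{sec:proof}

Let $G$ be a graph with no decomposition into $k$ forests and a
matching. We show that $\arbf G>k+1/(2k+2)$, which is more than
required. By passing to a minimal induced subgraph with no such
decomposition, we may assume that $G-r$ has one, where $r$ is a fixed
vertex.

Call $M\sub E(G)$ \emph{admissible} if $G-M$ is sparse and the edges
of $M$ not incident with $r$ form a matching. Such a set exists: take
the matching in a decomposition of $G-r$ and add all the edges at $r$.
Every admissible set covers $r$, since otherwise Theorem~\ref{t:nw}
would give a decomposition of $G$.

For $X\sub V(G)$, write $M(X)$ for the set of edges of $M$ with at
least one end in $X$. An edge \emph{leaves} $X$ if it has exactly one
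end in $X$. A \emph{chain} for an admissible set $M$ is a sequence
$X_0,\dots,X_t$, where $t\geq0$, such that $X_0=\{r\}$ and for
$1\leq i\leq t$,
\begin{equation*}
  X_i=X_{i-1}\cup C_{G-M}(f_i)
  \quad\text{for some edge $f_i\in M$ leaving $X_{i-1}$.}
\end{equation*}
These sets are tight in $G-M$ by Lemma~\ref{l:uncross}. They increase
strictly, so there are only finitely many chains. Choose $M$ and a
chain for it so that the sequence
\begin{equation}\label{eq:lex}
  \bigl(\size{M(X_0)},\ \size{M(X_1)},\ \dots,\ \size{M(X_t)},\ \infty\bigr)
\end{equation}
is lexicographically least, and put $H=G-M$ and $X=X_t$.

\begin{lemma}\label{l:min}
  If $f\in M$ leaves $X_i$, then no admissible set $M'$ satisfies
  $M'(X_i)=M(X_i)-f$.
\end{lemma}
\begin{proof}
  Such a set $M'$ would agree with $M$ inside $X_i$. It would thus
  contain $f_1,\dots,f_i$, and the same subsets of $X_i$ would be
  tight in $G-M'$ as in $G-M$. Hence $X_0,\dots,X_i$ would be a chain
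  for $M'$. But $\size{M'(X_j)}\leq\size{M(X_j)}$ for all $j\leq i$,
  strictly for $j=i$, contrary to the minimality of~\eqref{eq:lex}.
\end{proof}

For $1\leq i\leq t$, define the \emph{layer} $L_i=X_i\sm X_{i-1}$, and
let $U_i$ be the set of its vertices not covered by $M$. Note that
$L_i\sub C_H(f_i)$.

\begin{lemma}\label{l:layers}
  The chosen chain has the following properties.
  \begin{enumerate}[\quad(i)]
  \item No edge of $M$ leaves $X$.
  \item Each set $U_i$ is independent in $H$, and its vertices have
    degree at least $k+1$ in $H[X_i]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Suppose that $f\in M$ leaves $X$. By Lemma~\ref{l:min}, $M-f$ is
  not admissible, so $H+f$ is not sparse. Appending $X\cup C_H(f)$ to
  the chain then makes~\eqref{eq:lex} smaller, a contradiction.

  (ii) If an edge $g$ of $H$ joined two vertices of $U_i$, then
  $M-f_i+g$ would be admissible by Lemma~\ref{l:circuit}(i). As $g$
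  has no end in $X_{i-1}$, this contradicts Lemma~\ref{l:min} for
  $f_i$ and $X_{i-1}$. The degree bound follows from
  Lemma~\ref{l:circuit}(ii), since the ends of $f_i$ are covered.
\end{proof}

It remains to count. By Lemma~\ref{l:layers}(ii) and the tightness of
$X_i$ and $X_{i-1}$,
\begin{equation*}
  (k+1)\size{U_i}\leq e_H(X_i)-e_H(X_{i-1})=k\size{L_i}.
\end{equation*}
So $M$ covers at least $\size{L_i}/(k+1)$ vertices of each layer. It
also covers $r$, and hence more than $(\size X-1)/(k+1)$ vertices of
$X$. By Lemma~\ref{l:layers}(i), all the edges of $M(X)$ lie inside
$X$. Therefore $\size X\geq2$ and
\begin{equation*}
  e_G(X)=e_H(X)+\size{M(X)}>k(\size X-1)+\frac{\size X-1}{2k+2}.
\end{equation*}
Thus $\arbf G>k+1/(2k+2)>k+1/(3k+2)$, and Theorem~\ref{t:main} is
proved.\qed

\section{Proof of Theorem~\ref{t:sharp}}\label{sec:sharp}

We keep the notation of Section~\ref{sec:proof} and show that the same
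set $X$ gives $\arbf G>k+1/(k+2)$.

By Theorem~\ref{t:nw}, $H[X]$ is the union of $k$ edge-disjoint
spanning trees. Orient each of them towards $r$, so that $r$ has
outdegree $0$ and every other vertex of $X$ has outdegree $k$. For
$T\sub X$, an \emph{exit} of $T$ is an arc from $T$ to $X\sm T$.
Summing the outdegrees shows that $T$ has $k\size{T\sm\{r\}}-e_H(T)$
exits. Consequently,
\begin{equation}\label{eq:exits}
  \text{a tight set $T\sub X$ has no exit if $r\in T$, and $k$ exits otherwise.}
\end{equation}

A vertex $u\in U_i$ has degree at least $k+1$ in $H[X_i]$, so it
receives an arc from some $p\in X_i$. Since $X_{i-1}$ has no exit, $p$
lies in $L_i$, and since $U_i$ is independent, $p$ is covered by $M$.
Fix one such arc for each $u$, denote it by $pu$, and call $u$ a
\emph{child} of $p$. In this way, each uncovered vertex of $X$ is the
child of exactly one vertex, which is covered and lies in the same
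layer. No vertex has more than $k$ children, and $r$ has none.

\begin{lemma}\label{l:children}
  The two ends of an edge $xy\in M(X)$ have at most $k$ children in
  total.
\end{lemma}
\begin{proof}
  Suppose that they have more. Then both have a child, so neither is
  $r$. As $X$ is tight, $C_H(xy)$ is defined and contained in $X$. It
  has at most $k$ exits by~\eqref{eq:exits}, so it contains one of the
  children, say a child $u$ of $x$. Let $v$ be a child of $y$. Let
  $i\geq1$ be least such that $X_i$ contains $x$ or $y$. The four
  vertices $x,y,u,v$ are distinct and lie outside $X_{i-1}$; in
  particular, $f_i\neq xy$.

  By Lemma~\ref{l:circuit}(i), the graph $H'=H+xy-xu$ is sparse. The
  sets $X_{i-1}$ and $X$ are still tight in $H'$, so
  \begin{equation*}
    T=X_{i-1}\cup C_{H'}(f_i)
  \end{equation*}
  is defined, tight in $H'$ and contained in $X$. Orient the new edge
  from $x$ to $y$. The outdegrees are unchanged, so~\eqref{eq:exits}
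  holds for $H'$, and $T$ has no exit in $H'$.

  We claim that $y\in T$. If $x\in T$, this follows from the arc $xy$.
  If $x\notin T$, then $T$ is also tight in $H$, so it contains
  $X_{i-1}\cup C_H(f_i)=X_i$, and $y\in T$ by the choice of $i$.

  The arc $yv$ now shows that $v\in T$. Hence $yv$ lies inside
  $C_{H'}(f_i)$, and $H'+f_i-yv$ is sparse by
  Lemma~\ref{l:circuit}(i). It follows that
  \begin{equation*}
    M'=M-f_i-xy+xu+yv
  \end{equation*}
  is admissible. Since $M'(X_{i-1})=M(X_{i-1})-f_i$, this contradicts
  Lemma~\ref{l:min}.
\end{proof}

Every vertex of $X$ is an end of an edge of $M(X)$ or a child of such
an end. Lemma~\ref{l:children} therefore gives
$\size X\leq(k+2)\size{M(X)}$, and
\begin{equation*}
  e_G(X)=e_H(X)+\size{M(X)}>\Bigl(k+\frac1{k+2}\Bigr)(\size X-1).
\end{equation*}
This proves Theorem~\ref{t:sharp}.\qed

\end{document}
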